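\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Local-global divisibility in CM elliptic curves]{A short proof of the degree bounds for local-global divisibility in CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


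\begin{abstract}
Creutz and Lu gave lower bounds for the degree of a number field over which a CM elliptic curve can violate the local-global principle for divisibility by an odd prime power, together with examples attaining them. We give a short proof of their theorem which uses no matrices and no classification of Galois images. All of the examples come from a single cocycle, built from a rational torsion point and the cyclotomic character. The bound they state at inert primes is false for $j = 0$ and $j = 1728$, and we show that the sharp bound there is half as large.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a point on an elliptic curve $E$ over a number field $L$ is a multiple of $N$ in $E(L_v)$ for almost every place $v$. One would like to conclude that it is a multiple of $N$ in $E(L)$. The Kummer sequence embeds $E(L)/NE(L)$ in $\HH^1(L,E[N])$, so the conclusion is valid whenever the following principle holds.

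\begin{Definition}\label{def:LGP}
The \textsf{local-global principle} for $(E/L,N)$ is the assertion that
\[
\Sha^1(L,E[N];S) := \ker\Bigl(\HH^1(L,E[N]) \to \prod_{v \notin S}\HH^1(L_v,E[N])\Bigr)
\]
vanishes for all finite sets $S$ of places of $L$.
\end{Definition}

Following Dvornicich and Zannier \cite{DZ}, this principle is usually studied through the image of Galois in $\Aut(E[N])$. Over $\Q$ it holds for powers of primes $p \ge 5$ \cite{PRV,LW} and can fail for powers of $2$ and $3$ \cite{Creutz}. Ranieri \cite{Ranieri} classified the mod $p$ images which permit a failure for some power of $p$, and Alessandr\`i and Paladino \cite{AP} give conditions on the mod $p^n$ image. For curves with complex multiplication, Creutz and Lu \cite{CL} studied the least degree in which a failure can occur. In Section~\ref{sec:proof} we prove their main theorem in the following corrected form.

\begin{Theorem}\label{thm:main}
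Let $K$ be an imaginary quadratic field, $\calO \subset K$ the order of conductor $f$, and $w = \#\calO^\times$. Let $j$ be the $j$-invariant of a curve with CM by $\calO$, put $k = \Q(j)$, and let $p$ be an odd prime.
\begin{enumerate}
\item Suppose $L/k$ is finite and $E/L$ is an elliptic curve with $j(E) = j$. Each of the following conditions implies the local-global principle for $(E/L,p^n)$ for all $n \ge 1$:
\begin{enumerate}
\item $p \nmid f$ and $p$ is split in $K$;
\item $p \nmid f$, $p$ is inert in $K$, and $[L:k] < (p^2-1)/w$;
\item $p \mid f$ or $p$ is ramified in $K$, and $[L:k] < (p-1)/2$.
\end{enumerate}
\item Suppose $p \nmid f$. In each of the following cases there are an extension $L/k$ of degree $d$ and an elliptic curve $E/L$ with $j(E) = j$ for which the local-global principle for $(E/L,p^n)$ fails for all $n \ge 2$:
\begin{enumerate}
\item[(b$'$)] $p$ is inert in $K$ and $d = (p^2-1)/w$;
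\item[(b$''$)] $p$ is inert in $K$, $j \in \{0,1728\}$ and $d = 2(p^2-1)/w$;
\item[(c$'$)] $p$ is ramified in $K$ and $d = (p-1)/2$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

The $j$-invariants of the curves with CM by $\calO$ are conjugate over $\Q$, so the condition $j(E) = j$ only fixes the embedding of $k$ in $L$.

In \cite[Theorem 1.2]{CL} the bound at inert primes is stated as $(p^2-1)/3$ for $j = 0$ and $(p^2-1)/2$ otherwise. This agrees with ours unless $j \in \{0,1728\}$. \emph{For these two values of $j$, part (1)(b) of that theorem is false as stated}, by (b$'$). Section~\ref{sec:examples} gives explicit counterexamples and locates the error. Every other assertion of \cite[Theorem 1.2]{CL} is contained in Theorem~\ref{thm:main}; we include (b$''$) for this reason. The failure in part (2) is asserted there for $n = 2$.

The proof in \cite{CL} works with subgroups of the normalizer of a Cartan subgroup. Its lower bounds rest on Ranieri's classification. Its examples need separate cocycles for inert and ramified primes, whose local triviality is checked by solving matrix equations.

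We keep two of its steps, namely restriction to $LK$ and comparison with a curve of maximal Galois image, but we work with $E[p^n]$ as an $\calO$-module. The classification is then replaced by a single identity for cocycles on an abelian group. For the examples we use the cocycle $\sigma \mapsto \lambda(\sigma)P$, where $\lambda$ cuts out the degree $p$ subfield of $\Q(\mu_{p^2})$ and $P$ is a rational point of order $p$ lying in every nonzero $\calO$-submodule of $E[p^n]$. This property of $P$ gives local triviality without computation, at inert and ramified primes alike. The only deep inputs are Chebotarev's theorem and the main theorem of complex multiplication, both of which \cite{CL} also requires.

\section{Cohomological results on $\HH^1_*$}

Number fields are taken inside a fixed $\overline{\Q}$, and $\Gal(F)$ is the absolute Galois group of $F$. All cocycles are continuous.

\begin{Definition}
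For a finite $\Gal(F)$-module $M$, let $\HH^1_*(F,M) \subset \HH^1(F,M)$ consist of the classes of cocycles $z$ such that
\begin{equation}\label{eq:local}
z(\sigma) \in (\sigma-1)M \quad \text{for all } \sigma \in \Gal(F).
\end{equation}
\end{Definition}

We use two elementary facts. A cocycle satisfying \eqref{eq:local} vanishes on the elements acting trivially on $M$, so it factors through the image of $\Gal(F)$ in $\Aut(M)$. A cocycle $z$ on a cyclic group $\langle g\rangle$ is determined by $z(g)$, so it is a coboundary exactly when $z(g) \in (g-1)M$. The next lemma is standard; compare \cite[\S 2]{DZ}.

\begin{Lemma}\label{lem:cheb}
The local-global principle for $(E/L,N)$ is equivalent to $\HH^1_*(L,E[N]) = 0$.
\end{Lemma}

\begin{proof}
Given a cocycle $z$, choose a finite Galois extension $F/L$ such that $z$ and the action on $E[N]$ factor through $\Gal(F/L)$. At a prime $v$ unramified in $F$, the image of $\Gal(L_v)$ is generated by a Frobenius element $g$. Hence $z$ is trivial at $v$ if and only if $z(g) \in (g-1)E[N]$. By Chebotarev's theorem each $g \in \Gal(F/L)$ occurs for infinitely many $v$. So $z$ is trivial at almost all places if and only if it satisfies \eqref{eq:local}.
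\end{proof}

Now let $E/L$ have CM by $\calO$, let $p$ be an odd prime, and write $M = E[p^n]$ and $\calO_p = \calO \otimes \Z_p$. We identify the geometric endomorphism ring with $\calO$ by its action on differentials, so that $\sigma(\alpha P) = \sigma(\alpha)\sigma(P)$ for $\sigma \in \Gal(L)$ and $\alpha \in \calO$. The Tate module $T_pE$ is free of rank one over $\calO_p$ (see \cite[\S 2]{BC}). Thus $M \simeq \calO_p/p^n\calO_p$, and $\Gal(LK)$ acts through a character
\[
\rho_E : \Gal(LK) \to \calO_p^\times.
\]
By the Weil pairing, the norm of $\rho_E(\sigma)$ is $\chi(\sigma)$, where $\chi : \Gal(L) \to \Z_p^\times$ is the cyclotomic character. As $[LK:L] \le 2$ and $M$ has odd order, restriction gives an injection
\begin{equation}\label{eq:res}
\HH^1_*(L,M) \hookrightarrow \HH^1_*(LK,M).
\end{equation}

\subsection{Split case}

The argument here is the usual one for the Grunwald--Wang theorem with odd exponent.

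\begin{Lemma}\label{lem:split}
If $p \nmid f$ and $p$ is split in $K$, then $\HH^1_*(L,M) = 0$.
\end{Lemma}

\begin{proof}
Since $\calO_p \simeq \Z_p \times \Z_p$, the $\Gal(LK)$-module $M$ is a direct sum of two submodules, each a cyclic group of order $p^n$. If a cocycle on $\Gal(LK)$ satisfies \eqref{eq:local}, then so do its two components. Each component therefore factors through a subgroup of the cyclic group $(\Z/p^n)^\times$, and so is a coboundary. Now apply \eqref{eq:res}.
\end{proof}

\subsection{Nonsplit case}

In all remaining cases $\calO_p$ is a local ring. Write $\pp$ for its maximal ideal, $\F_q$ for its residue field, and $U = 1 + \pp$. Then $U$ is a pro-$p$ group and $\calO_p^\times/U = \F_q^\times$. We have $q = p^2$ if $p$ is inert and prime to $f$, and $q = p$ otherwise. Let $E[\pp] \subset E[p]$ be the submodule killed by $\pp$.

\begin{Lemma}\label{lem:nonsplit}
Suppose $\calO_p$ is local.
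\begin{enumerate}
\item If the image of $\rho_E$ is not contained in $U$, then $\HH^1_*(L,M) = 0$.
\item If $p \nmid f$, the image of $\rho_E$ contains $U$, and $E[\pp]$ has an $L$-rational point $P \ne 0$, then $\HH^1_*(L,M) \ne 0$ for all $n \ge 2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $\tau \in \Gal(LK)$ with $\rho_E(\tau) \notin U$, so that $\tau - 1$ is invertible on $M$. A cocycle $z$ on $\Gal(LK)$ satisfying \eqref{eq:local} factors through an abelian group. Expanding $z(\sigma\tau) = z(\tau\sigma)$ gives
\[
(\tau-1)z(\sigma) = (\sigma-1)z(\tau).
\]
So $z$ is the coboundary of $(\tau-1)^{-1}z(\tau)$, and we conclude by \eqref{eq:res}.

(2) Define a homomorphism $\lambda : \Gal(L) \to \Z/p$ by $\chi(\sigma)^{p-1} \equiv 1 + p\lambda(\sigma) \pmod{p^2}$. Since $P$ is rational of order $p$, the map
\[
z(\sigma) = \lambda(\sigma)P
\]
is a cocycle with values in $M$. As $p \nmid f$, the ring $\calO_p$ is a discrete valuation ring. Hence every nonzero $\calO_p$-submodule of $M \simeq \calO_p/p^n\calO_p$ contains $E[\pp]$, and in particular $P$.

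Condition \eqref{eq:local} is clear when $\lambda(\sigma) = 0$. Otherwise $\lambda(\sigma^2) \ne 0$, so $\sigma^2$ acts nontrivially on $\mu_{p^2}$, and hence on $M$ because $n \ge 2$. Since $\sigma^2 \in \Gal(LK)$, the group $(\sigma^2-1)M$ is a nonzero $\calO_p$-submodule. Therefore
\[
P \in (\sigma^2-1)M \subset (\sigma-1)M,
\]
which proves \eqref{eq:local}.

Suppose that $z$ is the coboundary of $Q \in M$. Let $\Delta$ be the discriminant of $K$, and put $\pi = \sqrt{\Delta}$ if $p$ is ramified and $\pi = p\sqrt{\Delta}$ if $p$ is inert. Then $\pi$ generates $\pp$ and its conjugate is $-\pi$. Choose $\sigma,\tau \in \Gal(LK)$ with
\[
\rho_E(\sigma) = 1+p, \qquad \rho_E(\tau) = \frac{1+\pi}{1-\pi}.
\]
Taking norms gives $\chi(\sigma) = (1+p)^2$ and $\chi(\tau) = 1$, so $\lambda(\sigma) = -2$ and $\lambda(\tau) = 0$. From $0 = z(\tau) = \frac{2\pi}{1-\pi}Q$ we get $\pp Q = 0$. But then $-2P = z(\sigma) = pQ = 0$, a contradiction.
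\end{proof}

\begin{Remark}
The argument for (1) is that of Sah's lemma. For inert $p$ and $n = 2$, the class in (2) is, up to a scalar, the one written in coordinates in \cite[Lemma 2.6]{CL}. Its description through $\chi$ is what lets it serve for ramified $p$ as well. Cocycles given by a homomorphism times a fixed vector also appear in \cite[\S 4]{AP}.
\end{Remark}

\section{Proof of the theorem}\label{sec:proof}

We first recall two standard results. The first describes twists \cite[X.2 and X.5]{Silverman}. Fix $E_0/L$ with CM by $\calO$. The elliptic curves $E/L$ with $j(E) = j(E_0)$ are exactly the twists of $E_0$ by cocycles $\xi : \Gal(L) \to \Aut(E_0) = \calO^\times$. Such a twist has the same $\calO$-module of geometric points as $E_0$, with $\sigma$ acting by $P \mapsto \xi_\sigma^{-1}\sigma(P)$. In particular,
\begin{equation}\label{eq:twist}
\rho_E(\sigma) = \xi_\sigma^{-1}\rho_{E_0}(\sigma) \quad \text{for } \sigma \in \Gal(LK).
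\end{equation}

The second is a form of the main theorem of complex multiplication. It is classical for maximal orders and is due to Stevenhagen \cite{Stevenhagen} in general.

\begin{Theorem}[{\cite[Theorem 1.4]{BC}}]\label{thm:CM}
For an elliptic curve $E/K(j)$ with CM by $\calO$ and any $N \ge 1$, the action on $E[N]$ induces a surjection from $\Gal(K(j))$ onto the quotient of $(\calO/N\calO)^\times$ by the image of $\calO^\times$.
\end{Theorem}

The following consequence is known at each finite level \cite[Corollary 1.8]{BC}, \cite[Theorem 1.2]{LR}. We repeat the twisting argument of \cite{BC} to obtain one curve for all $n$.

\begin{Lemma}\label{lem:E0}
There is an elliptic curve $E_0/k$ with $j(E_0) = j$ such that $\rho_{E_0} : \Gal(K(j)) \to \calO_p^\times$ is surjective.
\end{Lemma}

\begin{proof}
Take any $E/k$ with $j(E) = j$, and a prime $\ell \ne p$ which is unramified in $K(j)$ and above which $E$ has good reduction. Let $E_0$ be the twist of $E$ by the Kummer cocycle $\sigma \mapsto \sigma(\ell^{1/w})/\ell^{1/w}$. An inertia subgroup of $\Gal(K(j))$ above $\ell$ is killed by $\rho_E$ and is mapped onto $\calO^\times$ by this cocycle. So the image of $\rho_{E_0}$ contains $\calO^\times$. By Theorem~\ref{thm:CM} the image is then dense in $\calO_p^\times$, and it is also compact.
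\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (a) follows from Lemmas~\ref{lem:cheb} and~\ref{lem:split}, so assume that $\calO_p$ is local. Fix $E_0$ as in Lemma~\ref{lem:E0}. Let $A$ be the prime-to-$p$ part of $\calO^\times$. It injects into $\F_q^\times$, while the $p$-part of $\calO^\times$ lies in $U$. Thus
\[
m := [\calO_p^\times : \calO^\times U] = (q-1)/\#A.
\]
If $w > 2$, then $f = 1$ and $K$ is $\Q(i)$ or $\Q(\sqrt{-3})$. It follows that $A = \calO^\times$ when $q = p^2$ and $A = \{\pm 1\}$ when $q = p$. So $m$ is $(p^2-1)/w$ in cases (b) and (b$'$), and $(p-1)/2$ in cases (c) and (c$'$).

\medskip
\noindent{\bf Part (1):} Suppose the principle fails for $(E/L,p^n)$. By Lemmas~\ref{lem:cheb} and~\ref{lem:nonsplit}(1), $\rho_E$ takes values in $U$. By \eqref{eq:twist}, $\rho_{E_0}$ maps $\Gal(LK)$ into $\calO^\times U$. Since $\rho_{E_0}$ is surjective on $\Gal(K(j))$,
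\[
[L:k] \ge [LK:K(j)] \ge m.
\]

\medskip
\noindent{\bf Part (2):} Here $E_0[\pp]$ is a line over $\F_q$, so $A$ acts freely on its nonzero points, with $m$ orbits. The group $\Gal(k)$ permutes these orbits, because $\pp$ and $A$ are stable under conjugation. Its subgroup $\Gal(K(j))$ already does so transitively. Fix a nonzero $P \in E_0[\pp]$ and let $L$ be the fixed field of the stabilizer of $AP$ in $\Gal(k)$. Then
\[
[L:k] = [LK:K(j)] = m.
\]

For $\sigma \in \Gal(L)$ there is a unique $\xi_\sigma \in A$ with $\sigma(P) = \xi_\sigma P$. Uniqueness gives $\xi_{\sigma\tau} = \xi_\sigma\,\sigma(\xi_\tau)$, so $\xi$ is a cocycle. Let $E/L$ be the twist of $E_0$ by $\xi$. By construction $P$ is an $L$-rational point of $E$. Any $\sigma \in \Gal(K(j))$ with $\rho_{E_0}(\sigma) \in U$ fixes $P \in E_0[\pp]$, so it lies in $\Gal(LK)$ and has $\xi_\sigma = 1$. By \eqref{eq:twist}, the image of $\rho_E$ therefore contains $U$. Lemmas~\ref{lem:nonsplit}(2) and~\ref{lem:cheb} now give (b$'$) and (c$'$).

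The hypotheses of Lemma~\ref{lem:nonsplit}(2) also hold for $E/LK$. If $j \in \{0,1728\}$, then $k = \Q$ and $[LK:k] = 2m$, which gives (b$''$).
\end{proof}

\section{Explicit examples}\label{sec:examples}

Suppose $p \nmid f$ is inert and $[L:k] < p$. Then $\rho_{E_0}(\Gal(LK))$ has index less than $p$ in $\calO_p^\times$, so it contains the pro-$p$ group $U$. For any $E/L$ with $j(E) = j$ we have $\rho_E^w = \rho_{E_0}^w$ on $\Gal(LK)$. As $p \nmid w$, the image of $\rho_E$ contains $U$ as well. Since $E[\pp] = E[p]$, Lemma~\ref{lem:nonsplit}(2) shows that the principle fails for $(E/L,p^2)$ as soon as $E(L)$ has a point of order $p$.

\subsection{The case $j = 1728$, $p = 3$}

Let $L = \Q(\sqrt{3})$ and
\[
E : y^2 = x^3 + (3+2\sqrt{3})x, \qquad P = (1,\,1+\sqrt{3}).
\]
The tangent at $P$ has slope $\sqrt{3}$, so $x(2P) = 3 - 2 = x(P)$ and $P$ has order $3$. As $3$ is inert in $\Q(i)$, the principle fails for $(E/L,9)$. The statement in \cite{CL} would require $[L:\Q] \ge 4$.

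\subsection{The case $j = 0$, $p = 5$}

The $5$-division polynomial of $y^2 = x^3 + B$ is $B^4g(x^3/B)$, where
\[
g(T) = 5T^4 + 380T^3 - 240T^2 - 1600T - 256.
\]
Let $t$ be a root of $g$, so $t \ne 0,-1$, and put $L = \Q(t)$. On $E : y^2 = x^3 + t^2(t+1)^3$ the point $(t(t+1),\,t(t+1)^2)$ has $x^3/B = t$, so it has order $5$. As $5$ is inert in $\Q(\sqrt{-3})$ and $[L:\Q] \le 4$, the principle fails for $(E/L,25)$. The statement in \cite{CL} would require $[L:\Q] \ge 8$.

\begin{Remark}
For $j \in \{0,1728\}$ the proof in \cite{CL} passes through Lemma 3.2 of that paper, which treats a twist as a homomorphism $\Gal(L) \to \Aut(E)$ and uses that its kernel is normal. When $K \not\subset L$, the group $\Gal(L)$ acts nontrivially on $\Aut(E)$, and a twisting cocycle need not be a homomorphism. The examples above are twists of this kind.

The correction does not affect the way the theorem is applied in \cite[Theorem 1.3 and Corollary 1.4]{CL}. Those applications use only case (a) and the fact that a failure forces $[L:k] \ge (p-1)/2$, and both remain true.
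\end{Remark}

\end{document}
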